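\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\X}{\overline{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\br}{bar}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\ }

\begin{document}
\title{$H^{\infty}$, complex interpolation and the Radon--Nikodym property.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peetre proved that the Calder\'on space $\X_\theta$ does not grow when continuous boundary values are replaced by bounded, strongly measurable ones. We drop the measurability and estimate the distance to $\X_\theta$ by a Jensen inequality, with the best constant. We then prove the full converse of Peetre's Radon--Nikodym criterion: two Banach spaces satisfy $\X_\theta=\X^\theta$, however they are made into a couple, if and only if one of them has the Radon--Nikodym property.
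\end{abstract}
\maketitle

\section*{0. Introduction}

Let $\X=(X_0,X_1)$ be a couple of complex Banach spaces, with Calder\'on spaces $\X_\theta\subseteq\X^\theta$ (see \cite{Cal} or \cite{BL}, chap.~4). The main theorem of Peetre's report \cite{Pe} states that $f(\theta)\in\X_\theta$ for every bounded holomorphic $f$ on the strip whose boundary values lie in $L^\infty(X_0)$ and $L^\infty(X_1)$. If the boundary values are merely operators from $L^1$ to $X_0$ and $X_1$, one has his larger class $H_\infty(\X)$, which produces $\X^\theta$. He deduced that $\X_\theta=\X^\theta$ when $X_0$ or $X_1$ has the Radon--Nikodym (RN) property. This remains the standard criterion; see \cite{PiM}, th.~8.34, and its recent use in \cite{EKL}.

Our subject is how much of the measurability in Peetre's theorem is needed. Several sufficient conditions are known. It is enough to have measurability on a boundary set of positive measure (\cite{BL}, lemma 4.3.3), or on an interior line $\re z=\beta$ in the norm of $\X_\beta$ (Daher \cite{Da1}). None is needed if $X_0\subseteq X_1$ and $X_1$ has the analytic RN property (Haagerup and Pisier \cite{HP}, prop.~3.1). Daher \cite{Da2} also proved that $\X_\theta=\X^\theta$ holds for all $\theta$ if it holds for one.

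Our first result (sec.~2, theorem) applies to every $f\in H_\infty(\X)$. Let $d_f$ be the pointwise distance of the boundary values of $f$ from the strongly measurable functions. Let $Z(f)$ be the set of points $a$ at which $f(a)\in\X_{\re a}$, and let $b_a$ be the Blaschke factor at $a$. Then, with $\pi^\theta$ the harmonic measure,
\[
\dist_{\X^\theta}\big(f(\theta),\X_\theta\big)\le 2\prod_{a\in Z(f)}|b_a(\theta)|\,\exp\int\log d_f\,d\pi^\theta .
\]
Peetre's theorem is the case $d_f=0$. Its conclusion thus persists whenever $\log d_f$ is not integrable, or $Z(f)$ is not a Blaschke set.

Our main result (sec.~7, theorem) is the converse. \emph{Any two Banach spaces without the RN property can be made into a couple for which $\X_\theta\ne\X^\theta$ for all $\theta$.} The couple is regular if the spaces are separable, and for this couple neither of the two conditions just mentioned can be relaxed. So measurability can be omitted from Peetre's theorem, for all couples formed from two given spaces, exactly when one of them has the RN property. We know of no earlier converse of this kind.

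The model is the couple of weighted spaces $FL^1$ of Janson \cite{Ja} (cf.\ \cite{Pe}, sec.~6.3). There the Dirac measure belongs to the upper space but not to the lower one. This example depends on translation invariance, which an arbitrary Banach space does not offer. In sec.~3--6 we construct, in every separable space without the RN property, a Markushevich basis that imitates the trigonometric system of $L^1$ well enough. Those four sections use no interpolation theory.

\section*{1. The space $H_\infty(\X)$. The defect of a boundary value.}

Let $S=\{0<\re z<1\}$, let $\pi^z$ be the harmonic measure on $\partial S$ at $z\in S$, and put $\Sigma=X_0+X_1$. We write $\X_z,\X^z$ for $\X_{\re z},\X^{\re z}$. If $\omega\ge0$ is bounded on $\partial S$ and $\log\omega$ is integrable for harmonic measure, $O_\omega$ denotes an outer function with $\log|O_\omega(z)|=\int\log\omega\,d\pi^z$.

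The space $A(\X)$ consists of the bounded continuous functions from the closed strip to $\Sigma$ that are holomorphic in $S$, and bounded and continuous into $X_j$ on the line $\re z=j$ $(j=0,1)$. Its image under $f\mapsto f(z)$ is $\X_z$.

A bounded holomorphic $f:S\to\Sigma$ belongs to $H_\infty(\X)$ if there are bounded operators $f_j:L^1(\mathbb R)\to X_j$ such that
\[
\ell(f_j\varphi)=\int(\ell\circ f)(j+iy)\,\varphi(y)\,dy\qquad(\ell\in\Sigma^*,\ \varphi\in L^1(\mathbb R),\ j=0,1).
\]
On the right we use the Fatou boundary values. Equivalently, the $f_j$ are the distributional boundary values of $f$ (\cite{Pe}, sec.~3, remark). The norm of $f$ is $\max_j\|f_j\|$. We take three facts from the literature.

$1^\circ$ The image of $H_\infty(\X)$ under $f\mapsto f(z)$, with the quotient norm, is $\X^z$ (\cite{Pe}, sec.~5).

$2^\circ$ For $f\in H_\infty(\X)$ the mean $f^h(z)=h^{-1}\int_0^hf(z+it)\,dt$ is in $A(\X)$, and $f^h(j+iy)=f_j(h^{-1}1_{[y,y+h]})$ (\cite{Pe}, sec.~6.1).

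$3^\circ$ $\X_z$ is isometrically a closed subspace of $\X^z$ (Bergh \cite{Be}).
\medskip

For an operator $U:L^1(\mathbb R)\to X$ let $U^\#$ be, as in \cite{Pe}, the lattice supremum in $L^\infty$ of the functions $|U^*x^*|$, $\|x^*\|\le1$. It is the least function with $\|U\varphi\|\le\int|\varphi|U^\#$ for all $\varphi$. The map $U\mapsto U^\#$ is subadditive. For scalar $\psi\in L^\infty$ the operator $\psi U:\varphi\mapsto U(\psi\varphi)$ satisfies $(\psi U)^\#=|\psi|U^\#$. A function $g$ in the Bochner space $L^\infty(X)$ acts by integration, and $g^\#=\|g(\cdot)\|$. We call the lattice infimum
\[
d_U=\inf\{(U-g)^\#:\ g\in L^\infty(X)\}
\]
the \emph{defect} of $U$. It is the pointwise infimum of a countable subfamily. It vanishes on every set $A$ with $1_AU\in L^\infty(X)$. It does not change if we add an element of $L^\infty(X)$ to $U$, or multiply $U$ by a unimodular function.

Applying this to $f_0$ and $f_1$, we attach to $f\in H_\infty(\X)$ two functions $d_f\le f^\#$ on $\partial S$. We shall need an inequality noted in \cite{Pe}, sec.~6.1:
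\begin{equation}
\|f(z)\|_{\X^z}\le\exp\int\log f^\#\,d\pi^z. \tag{1.1}
\end{equation}
To see it, take $\omega=1/(f^\#+\eps)$. Then $O_\omega f$ has norm at most $1$ in $H_\infty(\X)$. Apply $1^\circ$ and let $\eps\to0$.

\section*{2. A Jensen inequality for the distance to $\X_\theta$.}

Put $Z(f)=\{a\in S: f(a)\in\X_a\}$. Let $b_a$ be a conformal map of $S$ onto the unit disc with $b_a(a)=0$. An infinite product of numbers in $[0,1]$ means the infimum of its finite subproducts. A \emph{Blaschke set} is the zero set, possibly empty, of a nonzero bounded holomorphic function on $S$. For any other set $Z\subseteq S$ one has $\prod_{a\in Z}|b_a|\equiv0$.

\head{Theorem.} \emph{For every couple $\X$, every $f\in H_\infty(\X)$ and every $z\in S$,}
\begin{equation}
\dist_{\X^z}\big(f(z),\X_z\big)\le2\prod_{a\in Z(f)}|b_a(z)|\,\exp\int\log d_f\,d\pi^z. \tag{2.1}
\end{equation}

\head{Proof:} We first prove (2.1) without the product. For $g\in L^\infty(X_j)$, fact $2^\circ$ gives, for almost all $y$,
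\[
(f-f^h)^\#(j+iy)\le(f_j-g)^\#(y)+\Big\|g(y)-\frac1h\int_y^{y+h}g\Big\|+\frac1h\int_y^{y+h}(f_j-g)^\#.
\]
Let $h=1/n\to0$. By Lebesgue's differentiation theorem the right side tends to $2(f_j-g)^\#(y)$ a.e. Using countably many $g$ we obtain $\limsup(f-f^h)^\#\le2d_f$ a.e. The functions $(f-f^h)^\#$ are uniformly bounded and $f^h(z)\in\X_z$. So (1.1), applied to $f-f^h$, and Fatou's lemma give the desired bound.

To insert the product we subtract and divide, a device also used in \cite{Be}. Let $a_1,\dots,a_n$ be distinct points of $Z(f)$ and choose $g_i\in A(\X)$ with $g_i(a_i)=f(a_i)$. Put
\[
g=\sum_ig_i\prod_{k\ne i}\frac{b_{a_k}}{b_{a_k}(a_i)},\qquad B=\prod_ib_{a_i},\qquad \tilde f=\frac{f-g}{B}.
\]
Then $g\in A(\X)$ and $g(a_i)=f(a_i)$. Hence $\tilde f\in H_\infty(\X)$ and $d_{\tilde f}=d_f$. Since $f(z)-B(z)\tilde f(z)\in\X_z$, it remains to apply the first part to $\tilde f$. $\square$

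\medskip
In view of $3^\circ$ we get the following extension of Peetre's theorem.

\head{Corollary.} \emph{Let $f\in H_\infty(\X)$ and $0<\theta<1$. If $\int\log d_f\,d\pi^\theta=-\infty$, or if $Z(f)$ is not a Blaschke set, then $f(z)\in\X_z$ for all $z\in S$.}

\head{Remark.} The first condition holds if the boundary values are strongly measurable on a set of positive measure, but it is strictly weaker (note $\langle1\rangle$). A vertical line is not a Blaschke set, so the second condition covers both results of Daher quoted above. We show in sec.~7 that the constant $2$ is best possible.

\section*{3. Digression on bushes in spaces without the RN property.}

In sec.~3--6, $L^p$ is taken on $\T=\mathbb R/\mathbb Z$, identified with $[0,1)$. For $T:L^1\to X$ and $\phi\in X^*$, the function $T^*\phi\in L^\infty$ is given by $\phi(Tu)=\int u\,T^*\phi$. The space $X$ is separable and fails the RN property. We fix finite dimensional subspaces $E_1\subseteq E_2\subseteq\cdots$ whose union $X^\circ$ is dense in $X$. The letter $W$ always denotes a closed subspace of finite codimension in $X$. Then $W\cap X^\circ$ is dense in $W$.

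Two classical theorems will be used.

(A) For some $\delta>0$ there is an $X$-valued martingale $(M_n)$, adapted to finite $\sigma$-algebras, with $\|M_n\|\le1$ and $\|M_{n+1}-M_n\|\ge2\delta$ everywhere. This is the characterization of the RN property by bushes (\cite{BeLi}, chap.~5).

(B) A complex Banach space either has Rademacher type $p>1$, in which case so does its dual for some $p>1$, or it contains $(1+\eps)$-copies of complex $\ell^1_N$ for all $N$ and $\eps>0$ (Pisier \cite{Pi}; see \cite{HNVW}, chap.~7). In the first case it is called \emph{B-convex}. Clearly $W$ is B-convex only if $X$ is.
\medskip

We consider sequences $\cA_0=\{[0,1)\},\cA_1,\cA_2,\dots$ of successively finer finite partitions of $[0,1)$ into intervals, those of $\cA_n$ having length at most $2^{-n}$. For $J\in\cA_n$ let $J^\uparrow$ be the interval of $\cA_{n-1}$ containing $J$.

\head{Proposition.} \emph{There are such partitions, a bounded operator $R:L^1\to X$ and a bounded family of functionals $\phi_J\in X^*$ such that, for $J\in\cA_n$ and $n\ge1$,}
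\begin{equation}
\phi_J|_{E_n}=0,\qquad|R^*\phi_J-1_J|\le2^{-n}\quad\text{a.e. outside }J^\uparrow\setminus J. \tag{3.1}
\end{equation}
\emph{If $X$ is B-convex, one can take the dyadic partitions and have $R^*\phi_J=1_J$.}
\medskip

The proof draws on known ideas from the theory of non-dentable sets, for which see note $\langle2\rangle$.

\head{Proof:} We distinguish three cases.

I. $X$ is not B-convex, and for some $\delta>0$ it contains a nonempty bounded convex set $D$ all of whose nonempty relatively weakly open subsets have diameter $>3\delta$.

II. $X$ is not B-convex and contains no such set.

III. $X$ is B-convex.

\head{Case I.} Put $U=D+\{x:\|x\|<1\}$.

\head{Claim.} \emph{If $x\in U$ and $\dim E<\infty$, then for every $W$ the point $x$ is a convex combination of points of}
\[
N=\{y\in U\cap(x+W):\dist(y,E)>\delta/2\}.
\]

\head{Proof} (of the claim): A nonempty relatively weakly open $V\subseteq D$ cannot lie within distance $\delta$ of a finite dimensional space. If it did, finitely many closed balls of radius $3\delta/2$ would cover it. Take a minimal such cover and remove from $V$ all the balls but one. What remains is nonempty, relatively weakly open and of diameter $\le3\delta$, which is excluded.

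Let $y=d+b\in U\cap(x+W)$, with $d\in D$ and $\|b\|<1$. By the above there is a net $d_\alpha\to d$ weakly in $D$ with $\dist(d_\alpha,E+\mathbb Cb)>\delta$. Let $\Pi$ be a finite rank projection with kernel $W$. Then $\Pi(d_\alpha-d)\to0$ in norm. So the points $d_\alpha+b-\Pi(d_\alpha-d)$ eventually lie in $N$, and they tend weakly to $y$. Thus the norm closure of $\operatorname{conv}N$ contains $U\cap(x+W)$. Now $\operatorname{conv}N$ is convex and open in $x+W$, so it is the relative interior of its closure. Hence it contains $x$. $\square$
\medskip

Start with any $y_{[0,1)}\in U$, and subdivide the intervals one at a time, level by level. When the turn of $I\in\cA_{n-1}$ comes, let $E$ be spanned by $E_n$ and all vectors chosen so far. Let $W$ be the joint kernel of all functionals chosen so far. The claim gives a convex combination $y_I=\sum\alpha_Jy_J$, with $y_J\in U\cap(y_I+W)$ and $\dist(y_J,E)>\delta/2$. Repeating points, we may assume $0<\alpha_J\le1/2$. Divide $I$ into intervals $J$ of lengths $\alpha_J|I|$. Choose $\phi_J$ of norm $\le2/\delta$ with $\phi_J|_E=0$ and $\phi_J(y_J)=1$.

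The formula $R1_J=|J|y_J$ defines a bounded operator. Consider the intervals $H$ not yet subdivided just after the turn of $I$. They partition $[0,1)$. All later increments lie in $\ker\phi_J$, so $R^*\phi_J=\phi_J(y_H)$ on $H$. This value is $1$ for $H=J$ and $0$ for $H$ outside $I$, which gives (3.1).

\head{Cases II and III.} Take the martingale in (A), on a probability space $(\Omega,P)$ whose $\sigma$-algebra is generated by the filtration. Let $Y\subseteq X^*$ be a separable closed subspace that norms $X$, so that $X\subseteq Y^*$ isometrically. The martingale converges a.s., in the weak$^*$ topology, to a weak$^*$ measurable $F:\Omega\to Y^*$ with $\|F\|\le1$. For $u\in L^1(P)$ the weak$^*$ integral $\int uF\,dP$ lies in $X$. Indeed this is clear when $u$ is measurable for one of the finite $\sigma$-algebras, and such $u$ are dense. Put $\br(A)=P(A)^{-1}\int_AF\,dP$ when $P(A)>0$.

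For $v\in Y^*$, writing $\mathbb E_n$ for the conditional expectations, we have
\[
2\delta\le\|M_n-v\|+\|M_{n+1}-v\|\le(\mathbb E_n+\mathbb E_{n+1})\|F-v\|\to2\|F-v\|\quad\text{a.s.}
\]
Therefore
\begin{equation}
\dist(F,E)\ge\delta\quad\text{a.s., for each finite dimensional }E\subseteq Y^*. \tag{3.2}
\end{equation}
In particular $P$ has no atoms.

\head{Claim} (in case II). \emph{Let $P(A)>0$ and $\eps>0$. Then $A$ has a finite partition $(B_i)$, with $0<\alpha_i=P(B_i)/P(A)\le1/2$, such that
\[
\Big\|\sum\alpha_i\br(A_i)-\br(A)\Big\|\le\eps
\]
for all choices of subsets $A_i\subseteq B_i$ of positive measure.}

\head{Proof} (of the claim): For a finite partition $\cB$ of $\Omega$ and $\phi\in Y$, let $o(\phi,\cB)$ be the function equal on each cell to the essential oscillation of $\re\langle F,\phi\rangle$ on that cell. On real $L^1(P)$ put
\[
\rho(u)=\inf_{\cB}\ \sup_{\phi\in Y,\,\|\phi\|\le1}\int|u|\,o(\phi,\cB)\,dP.
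\]
Refining $\cB$ decreases $o$, so $\rho$ is a seminorm, and $\rho(u)\le2\|u\|_1$. Since $\br(A)=\sum\alpha_i\br(B_i)$, it suffices to show that $\rho(1_A)=0$.

Suppose $\rho\not\equiv0$. By Hahn--Banach there is $g\ne0$ in real $L^\infty(P)$ with $|\int ug\,dP|\le\rho(u)$. So there are $c>0$ and a set $A'$ of positive measure such that $\rho(u)\ge c$ for every simple probability density $u$ carried by $A'$. The vectors $\int uF\,dP$, for these $u$, form a bounded convex subset of $X$. By the hypothesis of case II, one of them has a relative weak neighborhood $V$ of diameter $<c$. Fix the corresponding $u$.

We may take $V$ to be defined by finitely many $x^*\in X^*$. Each functional $v\mapsto x^*(\int vF\,dP)$ is given by a bounded function on $\Omega$. Choose $\cB$ so that on each cell $u$ is constant and these functions are nearly constant. Then $\sum_{B\in\cB}(\int_Bu\,dP)\br(A_B)\in V$ for all choices of $A_B\subseteq B$ of positive measure. Comparing two such choices gives $\int u\,o(\phi,\cB)\,dP\le\operatorname{diam}V$ for $\|\phi\|\le1$. So $\rho(u)<c$, a contradiction. $\square$
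\medskip

Put $\eps_n=4^{-n-2}$. We construct $\cA_n$, sets $A_J\subseteq A_{J^\uparrow}$ of positive measure and finite sets $Q_n\subseteq Y$, starting from $A_{[0,1)}=\Omega$. Let $I\in\cA_{n-1}$. In case II, apply the claim to $A_I$ with $\eps=2^{-n}$, divide $I$ into intervals $J$ of lengths $\alpha_i|I|$, and let $B_J$ be the corresponding $B_i$. In case III, halve $I$ and put $B_J=A_I$ for both halves.

Choose independent random points $\omega_J$ $(J\in\cA_n)$ with laws $P(\,\cdot\,|B_J)$. By (3.2) and Fubini's theorem, almost surely each $F(\omega_J)$ has distance $\ge\delta$ from the span of $E_n$ and the other $F(\omega_{J'})$. This span is weak$^*$ closed. So the $F(\omega_J)$ have biorthogonal functionals in the separable set
\[
\{\psi\in Y:\ \|\psi\|\le2/\delta,\ \psi|_{E_n}=0\}.
\]
Hence this set has a finite non-random subset $Q_n$ such that, with probability $>1/2$, there are $\psi_J\in Q_n$ satisfying
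\begin{equation}
|\langle F(\omega_{J'}),\psi_J\rangle-\delta_{JJ'}|\le\eps_n\qquad(J,J'\in\cA_n). \tag{3.3}
\end{equation}
Fix a finite partition of $\Omega$ such that each $B_J$ is a union of cells, and each $\langle F,\psi\rangle$ with $\psi\in Q_1\cup\dots\cup Q_n$ oscillates by at most $\eps_n$ on every cell. Let $A_J$ be the cell containing $\omega_J$. It has positive measure almost surely. For an interval $H$ of an earlier level put
\[
\Delta_n(H)=\sum_{J\in\cA_n,\,J\subseteq H}|J|\big(\br(A_J)-\br(A_{J^\uparrow})\big).
\]
In case II we always have $\|\Delta_n(H)\|\le2^{-n}$, and we fix an outcome satisfying (3.3). In case III the terms are independent with mean zero, so type $p$ gives $\mathbb E\|\Delta_n(H)\|\le C2^{-n(1-1/p)}$. As $\sum_H|H|^2\le2$, with probability $\ge1/2$ we have
\[
\sum_H|H|^2\|\Delta_n(H)\|\le4C2^{-n(1-1/p)}.
\]
We fix an outcome satisfying both this and (3.3). This completes the inductive step.

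In both cases $\sum_n\|\Delta_n(H)\|<\infty$ for each $H$. Therefore
\[
R1_H=\lim_n\sum_{J\in\cA_n,\,J\subseteq H}|J|\br(A_J)
\]
exists in $X$ and defines an operator of norm $\le1$. For $\psi\in Y$, almost all values of $R^*\psi$ on $H$ lie in the closed convex hull of $\langle F(A_H),\psi\rangle$. So for $J\in\cA_n$ the function $R^*\psi_J-1_J$ is bounded by $2\eps_n$, and it oscillates by at most $\eps_l$ on each interval of $\cA_l$, $l\ge n$. In case II we take $\phi_J=\psi_J$ and are done.

In case III we remove the error. Expansion in dyadic martingale differences gives
\[
R^*\psi_J-1_J=\sum_{l\ge n}\sum_{H\in\cA_l}c_{JH}1_H,\qquad\sum_H|c_{JH}|\le2^{n+1}\eps_n+\sum_{l>n}2^l\eps_{l-1}\le\tfrac12 .
\]
The system $\phi_J=\psi_J-\sum_Hc_{JH}\phi_H$ thus has a unique bounded solution, obtained by iteration. Only intervals $H$ of level $\ge n$ occur, so $\phi_J$ vanishes on $E_n$. Finally $R^*\phi_J-1_J=-\sum_Hc_{JH}(R^*\phi_H-1_H)$. Taking the supremum of the $L^\infty$ norms over $J$ shows that $R^*\phi_J=1_J$. $\square$

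\section*{4. Small corrections of an operator on $L^1$.}

An element $G$ of the algebraic tensor product $L^\infty\otimes X^\circ$ acts on $L^1$ by $u\mapsto\int uG$. Let $\cT$ be the set of all operators $R+G$. We call $T'\in\cT$ a \emph{$(W,\eps)$-correction} of $T\in\cT$ if $T'-T$ is given by a function with values in $W$ and with norm $<\eps$ in $L^1(X)$. Such a correction leaves $T^*\phi$ unchanged whenever $\phi$ vanishes on $W$.

For $T\in\cT$ and $\lambda>0$ put
\[
|x|_\lambda=\inf_{u\in L^2}\big(\|x-Tu\|+\lambda\|u\|_2\big).
\]
A linear functional $\psi$ with $|\psi(x)|\le c|x|_\lambda$ satisfies $\|\psi\|\le c$ and $\|T^*\psi\|_1\le\|T^*\psi\|_2\le c\lambda$.

\head{Lemma 1.} \emph{Let $T\in\cT$, $\phi\in X^*$, $g\in L^\infty$ and $\|T^*\phi-g\|_1<\eps^2$. For every $W$ there are a $(W,\eps)$-correction $T'$ of $T$ and $\phi'\in X^*$ with $\|\phi'-\phi\|\le3\eps$ and $T'^*\phi'=g$.}

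\head{Proof:} We may assume $W\subseteq\ker\phi$. For each $\lambda$ there is a unit vector $y\in W\cap X^\circ$ with $|y|_\lambda>1/3$. For otherwise the unit ball of $W$ lies within distance $2/5$ of a weakly compact set, namely the image of a ball of $L^2$. By Goldstine's theorem each $v$ in the unit ball of $W^{**}$ is then within $2/5$ of some $x\in X$. Since $v$ annihilates $W^\perp$, also $\dist(x,W)\le2/5$. So $\dist(v,W)\le4/5$, and Riesz's lemma makes $W$, hence $X$, reflexive. This is impossible, as $X$ fails the RN property.

Choose $\psi$ with $\psi(y)=1$ and $|\psi(x)|\le3|x|_\lambda$. Put $\phi'=\phi+\eps\psi$, $G=\eps^{-1}(g-T^*\phi')\,y$ and $T'=T+G$. Then $T'^*\phi'=g$. The norm of $G$ in $L^1(X)$ is at most $\eps^{-1}\|g-T^*\phi\|_1+3\lambda$, which is $<\eps$ for small $\lambda$. $\square$
\medskip

When $X$ is not B-convex, many errors can be corrected together, at a cost independent of their number.

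\head{Lemma 2.} \emph{Suppose $X$ is not B-convex. Let $T\in\cT$, and let finitely many $\phi_i\in X^*$ and $g_i\in L^\infty$ satisfy $\int\max_i|g_i-T^*\phi_i|<\eps$. For every $W$ and $\eta>0$ there are a $(W,\eps)$-correction $T'$ of $T$ and $\phi_i'\in X^*$ with}
\[
\|\phi_i'-\phi_i\|\le4,\qquad\|T'^*\phi_i'-g_i\|_1<\eta.
\]

\head{Proof:} We may assume that all $\phi_i$ vanish on $W$. For all $N$ and $\lambda$ there are $y_1,\dots,y_N$ in the unit ball of $W\cap X^\circ$ with
\begin{equation}
\Big|\sum a_ky_k\Big|_\lambda\ge\frac14\sum|a_k|\qquad(a_k\in\mathbb C). \tag{4.1}
\end{equation}
Indeed, by (B) this ball contains vectors $y_{kl}$ $(k\le N,\ l\le M)$ with $\|\sum a_{kl}y_{kl}\|\ge\frac12\sum|a_{kl}|$. Suppose (4.1) fails for each of the $M$ columns. Then there are $z_l=\sum_ka_{kl}y_{kl}$ and $u_l\in L^2$ with $\sum_k|a_{kl}|=1$, $\|z_l-Tu_l\|\le1/4$ and $\|u_l\|_2\le1/(4\lambda)$. Choose signs with $\|\sum\pm u_l\|_2\le\sqrt M/(4\lambda)$. Then
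\[
\frac M2\le\Big\|\sum\pm z_l\Big\|\le\frac M4+\frac{\|T\|\sqrt M}{4\lambda},
\]
which is false for large $M$.

Approximate the functions $g_i-T^*\phi_i$ uniformly, within $\eta/2$, by simple functions $\sum_{k\le N}q_{ik}1_{A_k}$ over a common partition. Do this so closely that $m_k=\max_i|q_{ik}|$ satisfies $\sum m_k|A_k|<\eps$. Take $\lambda<\eta/8$ and $y_k$ as in (4.1). By Hahn--Banach there are $\psi_i$ with $|\psi_i(x)|\le4|x|_\lambda$ and $m_k\psi_i(y_k)=q_{ik}$. Put $T'=T+\sum m_k1_{A_k}y_k$ and $\phi_i'=\phi_i+\psi_i$. Then
\[
T'^*\phi_i'=T^*\phi_i+\sum_kq_{ik}1_{A_k}+T^*\psi_i,
\]
and $\|T^*\psi_i\|_1<\eta/2$. $\square$

\section*{5. Translation invariant kernels.}

We now pass from the intervals of sec.~3 to all translates of a single function. For $t\in\T$ let $|t|$ be the distance to $0$. For $0<r<1/4$ let $\tau_r(t)=\max(0,1-|t|/r)$.

\head{Lemma.} \emph{Let $X$ be B-convex. Then $R$ and a constant $C$ can be chosen with the following property. For each $T\in\cT$, all sufficiently small $r$ and all $s\in\T$, there is $h\in X^*$ with $\|h\|\le C$ and $T^*h=\tau_r(s-\cdot)$.}

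\head{Proof:} For a dyadic interval $I$ with left and right halves $I_-,I_+$ put $\chi_I=\phi_{I_-}-\phi_{I_+}$. Then $R^*\chi_I$ is the Haar function $1_{I_-}-1_{I_+}$. We first arrange that, for some $\beta\in(0,1)$,
\begin{equation}
\Big\|\sum\chi_I\Big\|\le CL^\beta\quad\text{for every run of $L$ consecutive intervals $I$ of one level.} \tag{5.1}
\end{equation}
Since $X^*$ has nontrivial type, there are an integer $a\ge1$ and $\beta\in(0,1)$ such that any $2^a$ functionals of norm $\le1$ have a signed sum of norm $\le2^{a\beta}$. On each level, choose such signs within each dyadic block of $2^a$ intervals. Then group these blocks $2^a$ at a time, change the signs of whole blocks in the same manner, and continue. Later changes do not affect the norms of earlier block sums. So the signed sum over any dyadic block of $2^k$ intervals has norm $\le C2^{k\beta}$.

Now relabel the dyadic tree by exchanging the two subtrees under each $I$ with a negative sign, moving the vectors $R1_J$ and the functionals $\phi_J$ together. The proposition of sec.~3 remains true, and all signs become positive. A run, taken modulo $1$, is a disjoint union of dyadic blocks, at most four of each size. This gives (5.1).

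Let $T-R$ take values in $E_n$, let $r\le2^{-n}$, and put $g=\tau_r(s-\cdot)$. Write $g_J$ for the mean of $g$ on $J$, and $c_I=\frac12(g_{I_-}-g_{I_+})$. Define
\[
h=\sum_{J\in\cA_n}g_J\phi_J+\sum_{l\ge n}\ \sum_{I\in\cA_l}c_I\chi_I .
\]
Since $\|g\|_1=r$, the first sum has norm $\le C2^nr\le C$, and the term of level $l$ has norm $\le C2^lr$. We use the latter bound when $2^lr\le1$.

Let $2^lr>1$. All coefficients satisfy $|c_I|\le1/(4\cdot2^lr)$. Set aside the at most three intervals having a corner of $g$ in their interior. The remaining nonzero $c_I$ form at most two runs, of length $\le2^lr$, and are constant on each run. By (5.1) the term of level $l$ has norm $\le C(2^lr)^{\beta-1}$.

So the series converges, with a bound independent of $n$, $r$ and $s$. Finally $h$ vanishes on $E_n$, so $T^*h=R^*h$, and this is the Haar expansion of $g$. $\square$

\head{Definition.} A continuous function $\kappa$ on $\T$ is \emph{$(C,\eps)$-attainable} from $T\in\cT$ if, for every $W$ and every $\eta>0$, there are a $(W,\eps)$-correction $T'$ of $T$ and a step function $h:\T\to X^*$ with
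\begin{equation}
\|h(s)\|\le C,\qquad\|T'^*h(s)-\kappa(s-\cdot)\|_1<\eta\qquad(s\in\T). \tag{5.2}
\end{equation}
By uniform continuity it suffices to achieve (5.2), with $\eta/2$, for $s$ in a fine enough finite set.
\medskip

Now let $X_0,X_1$ be two separable spaces without the RN property, with classes $\cT_0,\cT_1$. For a B-convex space we take $R$ as in the lemma.

\head{Proposition.} \emph{There is $C_1$ such that, for all $T_0\in\cT_0$, $T_1\in\cT_1$ and $\eps>0$, some continuous $\kappa$ with $\kappa(0)=1$ and $\|\kappa\|_1<\eps$ is $(C_1,\eps)$-attainable from both $T_0$ and $T_1$.}

\head{Proof:} Fix a large integer $M$. Take $r_1<\min(\eps,1/4)$ so small that the lemma applies to all $r\le r_1$ in whichever spaces are B-convex. Given $r_l$, choose $n_l$ so that $2^{1-n_l}<\min(r_l,1/M)$ and, in both spaces, $T-R$ takes values in $E_{n_l}$. Then choose $r_{l+1}<r_l/M$ so that, in both spaces, the set $U_l$ of points within $r_{l+1}$ of an endpoint of $\cA_{n_l}$ has measure $<1/M$. Put
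\[
\kappa=\frac1M\sum_{l=1}^M\tau_{r_l}.
\]
In a B-convex space $\kappa$ is attainable by the lemma, with $T'=T$.

Consider a space that is not B-convex. Let $J_l(s)\in\cA_{n_l}$ be the interval containing $s$, and put
\[
K_l(s,\cdot)=T^*\phi_{J_l(s)}=R^*\phi_{J_l(s)}.
\]
These functions are bounded independently of $T$ and $M$. We use (3.1), discarding one null set of $t$. If $|s-t|\ge r_l$, then $|K_l(s,t)|\le1/M$ and $\tau_{r_l}(s-t)=0$. If $|s-t|<r_{l+1}$ and $t\notin U_l$, then $t\in J_l(s)$, so both $K_l(s,t)$ and $\tau_{r_l}(s-t)$ are within $1/M$ of $1$. The remaining range $r_{l+1}\le|s-t|<r_l$ occurs for at most one $l$. So $h_0(s)=M^{-1}\sum_l\phi_{J_l(s)}$ satisfies
\[
\sup_s|(T^*h_0(s))(t)-\kappa(s-t)|\le\frac CM\Big(1+\sum_{l=1}^M1_{U_l}(t)\Big).
\]
The integral of the right side is at most $2C/M$, which is $<\eps$ for large $M$. It remains to apply lemma 2 of sec.~4 to $h_0(s)$ and $\kappa(s-\cdot)$, for $s$ in a finite set. $\square$

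\section*{6. A trigonometric system in every space without the RN property.}

Let $e_m(t)=e^{2\pi imt}$ and let $\cP$ be the space of trigonometric polynomials. Recall that a \emph{Markushevich basis} is a system with dense span that has continuous biorthogonal functionals separating points.

\head{Theorem.} \emph{Let $X_0,X_1$ be separable Banach spaces without the RN property. There are linear maps $T_j:\cP\to X_j$, polynomials $k_n\in\cP$, an even function $w\ge1$ in $L^1$ and a constant $C$ such that, for $j=0,1$ and all $n\ge1$:}

(i) \emph{$(T_je_m)_{m\in\mathbb Z}$ is a Markushevich basis of $X_j$;}

(ii) \emph{$k_n(0)=1$, and $\hat k_n(m)=0$ for $|m|\le n$;}

(iii) \emph{$C^{-1}\|k_n*u\|_\infty\le\|T_ju\|\le\int|u|\,w$ for all $u\in\cP$.}

\head{Proof:} In either space, call $(T,\Phi)$ a \emph{state} if $T\in\cT$, $\Phi\subseteq X^*$ is a finite dimensional subspace, and $T^*$ maps $\Phi$ injectively into $\cP$. Write $\Phi_\perp$ for the joint kernel of $\Phi$. An \emph{$\eps$-extension} of $(T,\Phi)$ is a state $(T',\Phi')$ such that $\Phi'\supseteq\Phi$ and $T'$ is a $(\Phi_\perp,\eps)$-correction of $T$. Thus $T'^*=T^*$ on $\Phi$.

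\head{Claim.} \emph{For every $\eps>0$, each of the following can be achieved by an $\eps$-extension.}

$1^\circ$ \emph{A given $\gamma\in X^*$ belongs to $\Phi'$.}

$2^\circ$ \emph{A given character $e_m$ belongs to $T'^*\Phi'$.}

$3^\circ$ \emph{For given $x\in X$ and $\eta>0$, some $u\in\cP$ has $\|T'u-x\|<\eta$.}

$4^\circ$ \emph{For given $n$ and given states in both spaces, there is one $k\in\cP$ satisfying} (ii) \emph{such that, in both spaces, each $k(s-\cdot)$ equals $T'^*\phi$ for some $\phi\in\Phi'$ with $\|\phi\|\le C=8C_1+2$.}

\head{Proof} (of the claim): $1^\circ$ Suppose $\gamma\notin\Phi$. Take $y\in\Phi_\perp\cap X^\circ$ with $\gamma(y)=1$, and then $p\in\cP\setminus T^*\Phi$ close enough to $T^*\gamma$ in $L^1$. Put $T'=T+(p-T^*\gamma)y$ and $\Phi'=\Phi+\mathbb C\gamma$.

$2^\circ$ Suppose $e_m\notin T^*\Phi$. Apply lemma 1 of sec.~4 with $\phi=0$, $g=\frac12\eps^2e_m$ and $W=\Phi_\perp$, and adjoin $\phi'$ to $\Phi$.

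$3^\circ$ Since $T^*$ is injective on $\Phi$, there is $u_0\in\cP$ with $x-Tu_0\in\Phi_\perp$. Take $y\in\Phi_\perp\cap X^\circ$ within $\eta/2$ of $x-Tu_0$. For $c>0$ and an interval $A$ put $T'=T+c^{-1}1_Ay$ and $v=c1_A/|A|$. Then
\[
T'(u_0+v)=Tu_0+y+Tv+c^{-1}\Big(\int_Au_0\Big)y .
\]
Choose first $c$ and then $|A|$ small. This makes the last two terms and the size of the correction as small as we wish. Finally approximate $u_0+v$ in $L^1$ by a polynomial, and keep $\Phi'=\Phi$.

$4^\circ$ Let $d\ge n$ bound the degrees of all polynomials in $T^*\Phi$, in both spaces. Let $V$ be a de la Vall\'ee Poussin kernel with $\hat V=1$ on $[-d,d]$, $0\le\hat V\le1$ and $\|V\|_1\le3$. By sec.~5 there is $\kappa$, $(C_1,\eps/2)$-attainable in both spaces, with $\kappa(0)=1$ and $\|\kappa\|_1\|V\|_\infty<1/8$. Take a Fej\'er kernel $\sigma$ with $|\sigma*\kappa(0)|>7/8$, and put $\nu=\sigma-\sigma*V$. Then
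\[
\|\nu\|_1\le4,\qquad0\le\hat\nu\le1,\qquad|\nu*\kappa(0)|>3/4,
\]
and the spectrum $\Lambda$ of $\nu$ is finite and disjoint from $[-d,d]$.

Now choose $\eta>0$ small, depending on $\Lambda$ and $\eps$. For $m\in\Lambda$ choose $c_m\ne0$ within $\eta$ of $\hat\nu(m)\hat\kappa(m)$, and put $k=\sum_\Lambda c_me_m$. Then $|k(0)|\ge1/2$.

In each space take a $(\Phi_\perp,\eps/2)$-correction $\tilde T$ and a step function $h$ as in (5.2). Put $\xi_m=\hat\nu(m)\hat h(m)\in X^*$. Taking Fourier coefficients with respect to $s$ in (5.2) gives
\[
\|\tilde T^*\xi_m-c_me_{-m}\|_1<2\eta\qquad(m\in\Lambda).
\]
Apply lemma 1 of sec.~4 once for each $m\in\Lambda$. Each time let $W$ be the joint kernel of $\Phi$ and of the current versions of all the $\xi$'s, so that the other images do not change. We obtain $T'$ and $\xi_m'$ with
\[
T'^*\xi_m'=c_me_{-m},\qquad\|\xi_m'-\xi_m\|\le3\sqrt{2\eta}.
\]
The additional correction has size at most $\#\Lambda\sqrt{2\eta}<\eps/2$. Adjoin the $\xi_m'$ to $\Phi$. Injectivity is kept, because $\Lambda$ misses $[-d,d]$. The functional $\sum_\Lambda e_m(s)\xi_m'$ is mapped by $T'^*$ to $k(s-\cdot)$. It lies within $3\,\#\Lambda\sqrt{2\eta}\le1$ of $\nu*h(s)$, so its norm is at most $4C_1+1$. It remains to divide by $k(0)$. $\square$

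\head{Proof} (of the theorem, concluded): In each space fix a dense sequence $(x_n)$ and a sequence $(\gamma_n)$ of functionals separating points. Start from the state $(R,\{0\})$. At stage $n$ carry out $1^\circ$ for $\gamma_n$, then $2^\circ$ for $|m|\le n$, then $3^\circ$ for $x_n$ and $\eta=1/n$, and then $4^\circ$. The last two steps produce polynomials $u_n$ and $k_n$. Choose the sizes of the corrections to be summable, and so small that the corrections made after $u_n$ is found move its image by less than $1/n$ in total.

The corrections add up to a function $G\in L^1(X)$. Put $Tu=Ru+\int uG$ for $u\in\cP$. Then $T\cP$ is dense in $X$. The upper bound in (iii) holds for any even integrable $w\ge1$ that majorizes $\|R\|+\|G(\cdot)\|$ in both spaces.

Let $\Phi_\infty$ be the union of the spaces $\Phi$. Each $\phi\in\Phi_\infty$ keeps the polynomial $p_\phi$ that it had on entering, so $\phi(Tu)=\int u\,p_\phi$. The map $\phi\mapsto p_\phi$ is a linear bijection of $\Phi_\infty$ onto $\cP$. The preimages of the $e_{-m}$ are biorthogonal to the $Te_m$. They separate points, because their span contains every $\gamma_n$. This proves (i). Finally, by $4^\circ$, we have (ii), and $k_n*u(s)=\phi(Tu)$ for some $\phi$ of norm $\le C$. This is the lower bound in (iii). $\square$

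\section*{7. Return to $H_\infty(\X)$. The RN property is necessary.}

To make two Banach spaces into a couple means to inject both, linearly and continuously, into one Hausdorff topological vector space. Their norms are kept. The couple is \emph{regular} if $X_0\cap X_1$ is dense in both spaces.

\head{Theorem.} \emph{Let $X_0,X_1$ be complex Banach spaces and let $0<\theta<1$. The following are equivalent.}

(a) \emph{$X_0$ or $X_1$ has the RN property.}

(b) \emph{However $X_0$ and $X_1$ are made into a couple, the image of $H_\infty(\X)$ under $f\mapsto f(\theta)$ is $\X_\theta$; that is, $\X^\theta=\X_\theta$.}

\emph{More precisely, if} (a) \emph{fails, the spaces can be made into a couple, regular if both are separable, with the following property. For every Blaschke set $Z\subseteq S$ and every bounded measurable $\omega\ge0$ on $\partial S$ with $\int\log\omega\,d\pi^\theta>-\infty$, there is $f\in H_\infty(\X)$ with $d_f\le\omega$ and $Z(f)=Z$.}

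\head{Proof:} That (a) implies (b) is Peetre's result. It also follows from sec.~2, since $d_f$ then vanishes on one of the two lines.

Suppose (a) fails. It suffices to find a couple and one $f$ in the unit ball of $H_\infty(\X)$ with $Z(f)=\emptyset$. Indeed, if $B$ is the Blaschke product with zero set $Z$, then $BO_\omega f$ has the required properties.

Assume first that both spaces are separable, and apply the theorem of sec.~6. Let $x_{j,m}^*$ be the functionals biorthogonal to the $T_je_m$. Inject $X_j$ into $\mathbb C^{\mathbb Z}$ by
\[
x\mapsto\big(e^{2\pi jm}x_{j,m}^*(x)\big)_{m\in\mathbb Z}.
\]
The $m$-th unit vector is $\delta_m=e^{-2\pi jm}T_je_m$ for both $j$, so the couple is regular. Put
\[
F(z)=\sum_{m\in\mathbb Z}e^{2\pi mz}\delta_m=\sum_{m\le0}e^{2\pi mz}\,T_0e_m+\sum_{m>0}e^{2\pi m(z-1)}\,T_1e_m .
\]
Since $\|T_je_m\|\le\|w\|_1$, this is a holomorphic function from $S$ to $\Sigma$. Regard $w$ as the periodic function $j+iy\mapsto w(y)$ on $\partial S$. The Poisson kernel of $S$ decays exponentially, so $w$ and $\log w$ are integrable for $\pi^\theta$. We take
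\[
f=OF,\qquad O=O_{1/w}.
\]

\head{Claim.} \emph{$f$ lies in the unit ball of $H_\infty(\X)$.}

\head{Proof} (of the claim): By (iii), $T_j$ extends to a contraction from $L^1(\T,w\,dt)$ to $X_j$. Let $\ell\in\Sigma^*$ with $\|\ell\|\le1$. Then $\ell(T_ju)=\int_\T u(-y)q_j(y)\,dy$ for some $q_j$ with $|q_j|\le w$. In particular $\ell(T_je_m)=\hat q_j(m)$.

The Fej\'er means of the series for $\ell\circ F$ are bounded holomorphic functions, and they converge to $\ell\circ F$ in $S$. On the line $\re z=j$ they are the Fej\'er means of $q_j$. These converge to $q_j$ in $L^1(\T)$, hence in $L^1(\pi^\theta)$. So $\ell\circ F$, transferred conformally to the disc, belongs to $H^1$, and its boundary values are the $q_j$. Then $\ell\circ f$ is an $H^1$ function with boundary values of modulus $\le1$, so $|\ell\circ f|\le1$ on $S$. Thus $f$ is bounded in $\Sigma$.

For $\varphi\in L^1(\mathbb R)$ put
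\[
u_\varphi(t)=\sum_{n\in\mathbb Z}O\big(j+i(n-t)\big)\varphi(n-t),\qquad f_j\varphi=T_ju_\varphi .
\]
Then $\|f_j\varphi\|_{X_j}\le\int_\T|u_\varphi|w\le\|\varphi\|_1$, and
\[
\ell(f_j\varphi)=\int_{\mathbb R}O(j+iy)q_j(y)\varphi(y)\,dy .
\]
So the contractions $f_j$ are the boundary values of $f$. $\square$

\head{Claim.} \emph{$F(z)\notin\X_z$ for every $z\in S$.}

\head{Proof} (of the claim): Define continuous functionals on $\Sigma$ by the finite sums
\[
\ell_n(z)\xi=\sum_m\hat k_n(m)e^{-2\pi mz}\xi_m .
\]
For $u\in\cP$ we have $\ell_n(j+iy)T_ju=k_n*u(-y)$. By (iii) and density, $\ell_n(j+iy)$ has norm $\le C$ on $X_j$. Since $\hat k_n(m)\to0$ for each $m$, it follows that $\ell_n(j+iy)x\to0$ for each $x\in X_j$.

Let $g\in A(\X)$. The functions $z\mapsto\ell_n(z)g(z)$ are bounded, holomorphic in $S$ and continuous up to the boundary. On $\partial S$ they are bounded by $C\|g\|$ and tend to $0$ pointwise. By Poisson's formula they tend to $0$ in $S$. Thus
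\begin{equation}
\ell_n(z)\xi\to0\quad(\xi\in\X_z),\qquad\text{whereas}\qquad\ell_n(z)F(z)=k_n(0)=1. \tag{7.1}
\end{equation}
This proves the claim. $\square$
\medskip

As $O$ has no zeros, $Z(f)=\emptyset$. This settles the separable case.

In general, each $X_j$ has a separable closed subspace $Y_j$ without the RN property, for instance the closed span of a bush. Make $\overline Y=(Y_0,Y_1)$ into a couple as above, and put
\[
\Sigma=(X_0\oplus_1X_1)\big/\{(a,-a):a\in Y_0\cap Y_1\}.
\]
The subspace we divide by is closed, and both $X_j$ inject into $\Sigma$. Moreover $Y_0+Y_1$ is isometrically a subspace of $\Sigma$, with quotient $X_0/Y_0\oplus X_1/Y_1$. If $g\in A(\X)$, its component in $X_j/Y_j$ vanishes on the line $\re z=1-j$, hence everywhere. So $A(\X)=A(\overline Y)$ and $\X_z=\overline Y_z$. The function $f\in H_\infty(\overline Y)\subseteq H_\infty(\X)$ therefore still has $Z(f)=\emptyset$. $\square$

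\head{Corollary.} \emph{A Banach space $X$ has the RN property if and only if $\X_\theta=\X^\theta$ for every couple made of two isometric copies of $X$.}

\head{Remark.} \emph{The constant $2$ in} (2.1) \emph{is best possible.} Let $k_n(t)=\cos^{2n}\pi t$. Let $X_0,X_1$ be copies of $\ell^\infty(C(\T))$, put $T_ju=(k_n*u)_{n\ge1}$, and let $Y_j$ be the closure of $T_j\cP$. The spectrum of $k_n$ is $[-n,n]$. So the $T_je_m$ form a Markushevich basis of $Y_j$, with functionals $(x_n)\mapsto\hat x_n(m)/\hat k_n(m)$ for any $n\ge\max(|m|,1)$. Property (iii) holds with $C=1$ and $w=1$. Of (ii) we used only that $k_n(0)=1$ and $\hat k_n(m)\to0$, which is true here.

The construction above thus gives a couple $\X$ with $F\in H_\infty(\X)$ and $Z(F)=\emptyset$. The boundary values are $F_j\varphi=(\int k_n(\cdot+y)\varphi(y)\,dy)_n$. Since $0\le k_n\le1$, subtracting the constant vector $(\frac12,\frac12,\dots)$ shows that $d_F\le1/2$. So the right side of (2.1) is at most $1$.

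On the other hand, fix $z$ and extend $\ell_n(z)$ continuously to $\Sigma$. For $g\in H_\infty(\X)$ we have $g^h\in A(\overline Y)$, and so $|\ell_n(z)g^h(z)|\le\|g\|$. Letting $h\to0$ shows that $\ell_n(z)$ has norm $\le1$ on $\X^z$. By (7.1) the left side of (2.1) is at least $1$. Hence equality holds in (2.1).

\section*{8. Other problems.}

Our construction gives no inclusion between $X_0$ and $X_1$. For couples with $X_0\subseteq X_1$, the two methods agree if $X_0$ has the RN property or $X_1$ has the analytic RN property \cite{HP}. We have not proved a converse within that class. Nor do we know whether the weight $w$ in sec.~6 can always be taken bounded, although this makes no difference to sec.~7.

\section*{Notes.}

$\langle1\rangle$. Let $\omega>0$ be bounded on $\partial S$, with $\int\log\omega\,d\pi^\theta=-\infty$. The outer functions $O_{\omega+1/n}$ tend to $0$ locally uniformly in $S$, and weak$^*$ on $\partial S$. So $f=(O_{\omega+1/n})_{n\ge1}$ belongs to $H_\infty(c_0,c_0)$. Its defect is $\limsup_n|O_{\omega+1/n}|=\omega$. Its boundary values are therefore not strongly measurable on any set of positive measure.

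$\langle2\rangle$. The division into cases according to the size of weakly open sets goes back to Bourgain \cite{Bo}. The claim in case II is a form of the small oscillation property of strongly regular operators, due to Ghoussoub, Godefroy, Maurey and Schachermayer \cite{GGMS}. Bushes with coordinate functionals have been studied in connection with the Krein--Milman property by Ho \cite{Ho}, Schachermayer \cite{Sch}, and Argyros and Deliyanni \cite{AD}. We gave full proofs because we need the precise form (3.1).

\end{document}
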